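\documentclass[aps,pre,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Wi}{W_{\rm irr}}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Exact Kibble-Zurek scaling of the work in underdamped Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation time of a trapped underdamped Brownian particle diverges when the trap opens, and linear response theory assigns the Kibble-Zurek exponent $-1$ to slow processes near that point. Here I treat, without linear response, drivings that reach the critical point with a frequency vanishing as $|t|^a$. At any fixed friction the irreversible work does not decay with the switching time: its distribution converges to a Meixner law that depends only on $a$. At weak friction there is a second universal law for $a<1$, a logarithm for $a=1$, and a power law of exponent $-a(a-1)/(a+1)$ for $a>1$, all with exact amplitudes. For linear driving I obtain the scaling function of the mean work in closed form, for every friction and every distance from the critical point. The cost of pausing at that point follows as a consequence.
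\end{abstract}

\maketitle

\section{Underdamped Brownian motion}

A particle of unit mass in a harmonic trap of stiffness $k(t)$ obeys
\begin{equation}\label{lang}
\ddot x+\gamma\dot x+k(t)x=\sqrt{2\gamma}\,\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=\delta(t-t'),
\end{equation}
where $\gamma$ is the friction and $\xi$ is a centered Gaussian noise. Energies are in units of $k_BT$, so nothing below requires a high temperature. The particle starts in equilibrium at $t=-\tau$ and is driven until $t=\tau$. The fluctuating irreversible work, its mean and its generating function are
\begin{equation}
\cW=\frac12\int_{-\tau}^{\tau}\dot k\,x^2dt-\Delta F,\qquad \Wi=\langle\cW\rangle,\qquad G(s)=\langle e^{-s\cW}\rangle,
\end{equation}
with $\Delta F=\frac12\ln[k(\tau)/k(-\tau)]$. At stiffness $\omega^2$ the relaxation time is
\begin{equation}
\tau_R(\omega)=\frac{\gamma^2+\omega^2}{2\gamma\omega^2}.
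\end{equation}

Naz\'e~\cite{naze24} proposed the divergence of $\tau_R$ as a simple instance of the Kibble-Zurek mechanism, and found that the impulse work scales as $\tau^{-1}$ in slow processes. His later treatment~\cite{naze26} gives the same exponent. Both works use linear response around a fixed stiffness, which, as Ref.~\cite{naze26} stresses, fails at the critical point itself. Exact results at that point are known for the isolated quantum oscillator, where a slow passage leaves a number of excitations independent of the rate~\cite{bachmann,defenu}, with universal statistics~\cite{gherardini}. I know of no corresponding solution with a heat bath.

Let $k(t)=\omega_0^2\kappa(t/\tau)$. I call $\kappa$ a \emph{critical protocol of order} $a>0$ if it is continuous on $[-1,1]$, vanishes at $0$, is positive and $C^1$ elsewhere, and
\begin{equation}
\kappa'(y)=2a\sgn(y)|y|^{2a-1}(1+o(1)),\qquad y\to0 .
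\end{equation}
The frequency then vanishes as $|t|^a$. The linear driving of the frequency used in Ref.~\cite{naze24}, continued through zero, has $a=1$. A \emph{slow limit} is any sequence of parameters $(\gamma,\omega_0,\tau)$ with $\tau/\tau_R(\omega_0)\to\infty$. Equivalently, $\gamma\tau\to\infty$ and $\omega_0^2\tau/\gamma\to\infty$. Define
\begin{equation}
g=\gamma\left(\frac{\tau^a}{\omega_0}\right)^{1/(a+1)},\qquad b=\frac{2a}{2a+1},\qquad \nu=\frac1{2a+2}.
\end{equation}
For $\kappa=|y|^{2a}$, Theorems~\ref{strong}--\ref{linear} show that in a slow limit
\begin{equation}\label{summary}
\Wi\simeq
\begin{cases}
\dfrac{\pi b}{2}\tan\dfrac{\pi b}{2}, & g\to\infty,\ \text{any } a,\\[2mm]
\pi a\,\dfrac{1+2\cot^2\pi\nu-\cos\pi a}{\sin\pi a}, & g\to0,\ a<1,\\[2mm]
A_a\,g^{1-a}, & g\to0,\ a>1,\\[1mm]
\Phi(g,0), & \text{any } g,\ a=1,
\end{cases}
\end{equation}
with $A_a$ and $\Phi$ given by Eqs.~\eqref{Aa} and \eqref{Phi}. For $g\to0$ and $g\to\infty$ they give the whole distribution of $\cW$.

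Throughout, $[t]=1+|t|$, and $U$ is Tricomi's confluent hypergeometric function. The letters $C,c$ denote positive constants that may change from line to line but are uniform along the limit considered. Standard formulas for special functions are taken from Ref.~\cite{dlmf}.

\subsection{Relaxation time and freeze-out}

Damped dynamics has an inertial and an overdamped freeze-out time~\cite{laguna,puebla}. They solve $k t^2=1$ and $kt=\gamma$ for the pure power law:
\begin{equation}
t_{\rm in}=(\tau^a/\omega_0)^{1/(a+1)},\qquad t_{\rm od}=(\gamma\tau^{2a}/\omega_0^2)^{1/(2a+1)} .
\end{equation}
Thus $g=\gamma t_{\rm in}$. On the line $\gamma=\omega_0$ studied in Ref.~\cite{naze24} one has $g=(\tau/\tau_R)^{a/(a+1)}$, so every slow limit there has $g\to\infty$.

Take either time as the unit, and rescale $k$ and $x$ so that $kx^2$, and hence $\cW$, is unchanged. Equation~\eqref{lang} becomes, respectively,
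\begin{align}
\ddot x+g\dot x+kx&=\sqrt{2g}\,\xi, & k&=L^{2a}\kappa(t/L), & |t|&\le L=\gamma\tau/g,\label{in}\\
\mu\ddot x+\dot x+kx&=\sqrt2\,\xi, & k&=\ell^{2a}\kappa(t/\ell), & |t|&\le \ell=(\omega_0^2\tau/\gamma)^{1/(2a+1)},\label{od}
\end{align}
where $\mu=g^{-(2a+2)/(2a+1)}$. The first lemma says that the particle follows equilibrium outside the freeze-out window, uniformly in its inertia.

\begin{lemma}\label{relax}
Consider the equation of motion in \eqref{od}, started in equilibrium, with $0<\mu\le\mu_0$ and any continuous $k$ such that $|k|\le C_0[t]^{2a}$. Suppose that $k\ge|t|^{2a}/C_0$ and $|\dot k|\le C_0|t|^{2a-1}$ for $|t|\ge t_0$, where $1\le t_0\le\ell$. Then
\begin{align}
|\langle x(t)x(t')\rangle|&\le C[t]^{-a}[t']^{-a}e^{-c|t-t'|},\label{cov}\\
|\langle x^2(t)\rangle-1/k(t)|&\le C|t|^{-2a-1}\qquad(|t|\ge t_0),\label{lag}
\end{align}
with $C,c$ depending only on $a,\mu_0,t_0,C_0$.
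\end{lemma}

\begin{proof}
Put $p=\mu\dot x$ and let $\Pi(t,t')$ propagate $(x,p)$ without noise. Along that motion, $V=(x+p)^2+p^2+2\mu kx^2$ obeys
\[
\dot V=-2(kx^2+p^2/\mu)+2\mu\dot kx^2 .
\]
Where $k\ge1$ one has $V\le(2+3\mu_0)(kx^2+p^2/\mu)$ and $2\mu\dot kx^2\le|\dot k/k|V$. Hence $\dot V\le-cV$ outside a fixed interval. Inside it, $y=x+p$ satisfies $\dot y=-kx$ and $\mu\dot x=y-x$, so $\max(|x|,|y|)$ grows at most at the bounded rate $|k|$.

The form $(1+\mu[t]^{2a})x^2+p^2$ is comparable to $V$ outside the interval and to $\max(x^2,y^2)$ inside. It therefore decays exponentially, up to a constant factor. Using $[t']\le[t][t-t']$ and decreasing $c$,
\begin{equation}\label{prop}
|\Pi_{xx}(t,t')|+|\Pi_{xp}(t,t')|\le Ce^{-c(t-t')},\qquad t\ge t'.
\end{equation}

Let $\chi=1/k$ for $|t|\ge t_0$, interpolated linearly in between. The covariance matrix of $(x,p)$ minus $\diag(\chi,\mu)$ vanishes at $-\ell$. It obeys the noiseless covariance equation with the source
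\[
F=\begin{pmatrix}-\dot\chi&1-k\chi\\1-k\chi&0\end{pmatrix}=O([t]^{-2a-1}).
\]
So, for $t\ge t'$,
\[
\langle x(t)x(t')\rangle=\Pi_{xx}(t,t')\chi(t')+\int_{-\ell}^{t'}\big(\Pi(t,v)F(v)\Pi(t',v)^T\big)_{xx}\,dv .
\]
By \eqref{prop} the integral is $O([t']^{-2a-1}e^{-c(t-t')})$. Both claims follow.
\end{proof}

\subsection{Statistics of the work}

The work is a quadratic form in a Gaussian process. Thus $\cW+\Delta F=\frac12\sum_jm_j\xi_j^2$, with independent standard normal $\xi_j$ and real, absolutely summable $m_j$ (see Refs.~\cite{kwon,chvosta} for related representations). The power sums of the $m_j$ are the cyclic integrals
\begin{equation}\label{Tn}
T_n=\sum_jm_j^n=\int\prod_{i=1}^n\dot k(t_i)\langle x(t_i)x(t_{i+1})\rangle\,d^nt,\qquad t_{n+1}=t_1 .
\end{equation}
In a slow limit $T_1$ is a difference of two divergent contributions. The Jarzynski equality lets us avoid it.

\begin{lemma}\label{jar}
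Suppose that, along a sequence of processes with $k\ge0$, $T_n\to\sum_j\bar m_j^n$ for every $n\ge2$, where the $\bar m_j$ are real and square summable. Let $\bar d(s)=\prod_j(1+s\bar m_j)e^{-s\bar m_j}$ and assume $\bar d(1)\ne0$. Then
\[
G(s)^{-2}\to\bar d(s)/\bar d(1)^s
\]
uniformly in a complex neighborhood of $0$. Consequently $\cW$ converges in distribution and with all its moments.
\end{lemma}

\begin{proof}
Gaussian integration gives $G(s)^{-2}=e^{-2s\Delta F}\prod_j(1+sm_j)$ for $|s|<T_2^{-1/2}$. The Jarzynski equality $G(1)=1$~\cite{jarzynski} gives $\prod_j(1+m_j)=e^{2\Delta F}$. This identity extends to protocols touching zero by continuity from $k+\delta$, $\delta\downarrow0$. Hence $G(s)^{-2}=d(s)/d(1)^s$, where $d(s)=\prod_j(1+sm_j)e^{-sm_j}$.

The entire functions $d$ satisfy $|d(s)|\le e^{|s|^2T_2/2}$, and their Taylor coefficients are polynomials in $T_2,T_3,\dots$. So $d\to\bar d$ uniformly on compact sets, in particular at $s=1$.
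\end{proof}

Limits in Eq.~\eqref{Tn} will be taken with one family of dominating functions. For $r>0$, the weight $\rho_r(u)=|u|^{r-1}[u]^{-r}$ belongs to $L^1+L^2$. By Young's inequality the kernel $\rho_r(u)^{1/2}e^{-c|u-v|}\rho_r(v)^{1/2}$ is Hilbert-Schmidt. Therefore
\begin{equation}\label{dom}
\int_{\mathbb R^n}\prod_{i=1}^n\rho_r(u_i)e^{-c|u_i-u_{i+1}|}\,d^nu<\infty,\qquad n\ge2 .
\end{equation}
Both $g\to\infty$ and $g\to0$ will lead to the following solvable problem.

\begin{lemma}\label{det}
Let $0<r<1$, let $h(u)=h_\pm|u|^r$ for $\pm u>0$ with $h_\pm>0$, and put $\lambda=h_+/h_-$. Let
\begin{equation}\label{Rh}
R_h(u,v)=e^{-(u+v)/2}\int_{-\infty}^{\min(u,v)}\frac{e^{v'}}{h(v')}\,dv' .
\end{equation}
Then $\int\prod_ih'(u_i)R_h(u_i,u_{i+1})\,d^nu=\sum_j\bar m_j^n$ for $n\ge2$, with real square summable $\bar m_j$ such that $\bar d(1)\neq0$ and
\begin{equation}\label{D}
\frac{\bar d(s)}{\bar d(1)^s}=\lambda^{-s}D_{r,\lambda}(s),\qquad D_{r,\lambda}(s)=\frac{\sin(\pi r(1-s))+\lambda\sin(\pi rs)}{\sin\pi r}.
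\end{equation}
\end{lemma}

\begin{proof}
One has $R_h\le C[u]^{-r/2}[v]^{-r/2}e^{-c|u-v|}$, so $B=|h'|^{1/2}R_h|h'|^{1/2}$ is a positive Hilbert-Schmidt operator. The cyclic integrals equal $\tr(JB)^n$, with $J=\sgn u$. The nonzero eigenvalues $\bar m_j$ of $JB$ are those of the self-adjoint operator $B^{1/2}JB^{1/2}$, with the same multiplicities.

The number $-1/s$ is an eigenvalue exactly when $f=-sR_h(h'f)$ has a nonzero solution with $|h'|^{1/2}f\in L^2$. Such an $f$ is bounded, by the Cauchy-Schwarz inequality. Since $R_h=(\frac12+\partial)^{-1}h^{-1}(\frac12-\partial)^{-1}$, it satisfies
\begin{equation}\label{SL}
(hf')'=\tfrac14hf+(s-\tfrac12)h'f,
\end{equation}
with $f$ and $hf'$ continuous at $0$. On each half-line this reduces to Kummer's equation, and the bounded solutions are the multiples of
\[
f_+=e^{-u/2}U(rs,r,u)\quad(u>0),\qquad f_-=e^{-|u|/2}U(r-rs,r,|u|)\quad(u<0).
\]
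They decay exponentially. Conversely, then, a matched pair solves the integral equation, as two integrations of \eqref{SL} show. Every eigenvalue is therefore simple.

The expansion $U(\alpha,r,z)=\frac{\Gamma(1-r)}{\Gamma(\alpha-r+1)}+\frac{\Gamma(r-1)}{\Gamma(\alpha)}z^{1-r}+O(z)$, which may be differentiated, gives at the origin
\[
f_+=\frac{\Gamma(1-r)}{\Gamma(1-r+rs)},\quad hf_+'=-\frac{h_+\Gamma(r)}{\Gamma(rs)},\quad f_-=\frac{\Gamma(1-r)}{\Gamma(1-rs)},\quad hf_-'=\frac{h_-\Gamma(r)}{\Gamma(r-rs)} .
\]
By the reflection formula, the matching determinant $f_+\,(hf_-')-f_-\,(hf_+')$ equals $h_-D_{r,\lambda}(s)$. So the zeros of $D_{r,\lambda}$ are the numbers $-1/\bar m_j$. They are simple, because $D_{r,\lambda}$ is a real combination of $\cos\pi rs$ and $\sin\pi rs$. As $D_{r,\lambda}(0)=1$, Hadamard's theorem gives $D_{r,\lambda}(s)=e^{c_1s}\bar d(s)$ for a real $c_1$. Finally $D_{r,\lambda}(1)=\lambda$, which yields \eqref{D}.
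\end{proof}

For $\lambda=1$ and $r=b$ with integer $a$, Eq.~\eqref{SL} is equivalent to a zero-energy Schr\"odinger problem whose determinant and spectrum were found by Voros~\cite{voros} and by Bender and Wang~\cite{bender}. The matching above extends the calculation of Ref.~\cite{bender} to real exponents and unequal amplitudes, both of which are needed here.

\subsection{Kibble-Zurek scaling: slowest processes}

\begin{theorem}\label{strong}
For any critical protocol of order $a$, in any slow limit with $g\to\infty$, $\cW$ converges in distribution and with all its moments. The limit has generating function and density
\begin{equation}\label{meixner}
G(s)=\left(\frac{\cos(\pi b/2)}{\cos(\pi b(s-\frac12))}\right)^{1/2},\qquad
P(\cW)=\frac{\sqrt{2\cos(\pi b/2)}}{4\pi^{5/2}b}\,e^{\cW/2}\left|\Gamma\!\left(\frac14+\frac{i\cW}{2\pi b}\right)\right|^2 .
\end{equation}
In particular,
\begin{equation}\label{plateau}
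\Wi\to\frac{\pi b}{2}\tan\frac{\pi b}{2},\qquad \operatorname{Var}\cW\to\frac{\pi^2b^2}{2\cos^2(\pi b/2)} .
\end{equation}
This includes $\tau\to\infty$ at any fixed $\gamma,\omega_0>0$.
\end{theorem}

\begin{proof}
Use Eq.~\eqref{od}, where $\mu\to0$ and $\ell\to\infty$. Lemma~\ref{relax} applies with uniform constants. Moreover $|\dot k|\le C|t|^{2a-1}$, and $k,\dot k$ converge to $|t|^{2a}$ and its derivative.

Start the noiseless motion from $(x,p)=(0,1)$ at time $v$. On bounded intervals $x$ is bounded by \eqref{prop}, and $\dot p=-p/\mu-kx$ gives $|p|\le e^{-(t-v)/\mu}+O(\mu)$. Since $y=x+p$ obeys $\dot y=-ky+kp$, it follows that $\Pi_{xp}(t,v)\to\exp(-\int_v^t|t'|^{2a}dt')$ for $t>v$.

The covariance $\langle x(t)x(t')\rangle$ equals $2\int_{-\ell}^{\min(t,t')}\Pi_{xp}(t,v)\Pi_{xp}(t',v)dv$ plus a term from the initial state. By \eqref{prop} that term vanishes in the limit and the integrand is dominated. In the variable $u=2\int_0^t|v|^{2a}dv$, the limiting covariance is \eqref{Rh} with
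\begin{equation}\label{hb}
h(u)=|t|^{2a}=(a+\tfrac12)^b|u|^b .
\end{equation}
By \eqref{cov} and \eqref{dom} with $r=2a$, dominated convergence applies to each $T_n$, $n\ge2$. Lemmas~\ref{jar} and \ref{det} give $G^{-2}\to D_{b,1}$, which is the first formula in \eqref{meixner}. Differentiating it gives \eqref{plateau}. The density follows from $\int_{\mathbb R}|\Gamma(\delta+iy)|^2e^{zy}dy=2\pi\Gamma(2\delta)(2\cos\frac z2)^{-2\delta}$ at $\delta=\frac14$.
\end{proof}

The law \eqref{meixner} belongs to the Meixner family~\cite{meixner}. It contains neither the friction, nor the inertia, nor the shape of the protocol away from its zero. The Kibble-Zurek exponent of the slowest processes, defined by $\Wi\propto\tau^{\eta_{\rm KZ}}$, is therefore
\begin{equation}
\eta_{\rm KZ}=0,
\end{equation}
instead of the value $-1$ of weak driving. Linear driving dissipates $\pi k_BT/\sqrt3$ however large $\tau$ becomes. Slowing down shrinks the freeze-out window relative to $\tau$, but it only rescales the motion inside the window, and $kx^2$ is invariant under that rescaling. For the same reason the work does not become Gaussian, as it does for slow driving of a trap that stays closed~\cite{speck}.

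\subsection{Kibble-Zurek scaling: weak friction}

When $\gamma\ll\omega_0$ there is a wide range $1\ll\gamma\tau\ll(\omega_0/\gamma)^{1/a}$ in which the process is slow although $g\ll1$. The particle then thermalizes far from the critical point but crosses the window $|t|\lesssim t_{\rm in}$ almost without friction.

\begin{theorem}\label{weak}
Let $\kappa=|y|^{2a}$ and $q=\cot(\pi\nu/2)$. In any slow limit with $g\to0$ the following hold.

(i) If $a<1$, then $\cW$ converges in distribution and with all its moments, and
\begin{equation}\label{weakplateau}
G(s)^{-2}\to D_{a,q^2}(s)\,D_{a,q^{-2}}(s),\qquad \Wi\to\pi a\,\frac{1+2\cot^2\pi\nu-\cos\pi a}{\sin\pi a}.
\end{equation}

(ii) Put $N=\ln(1/g)$ if $a=1$, and $N=g^{1-a}$ if $a>1$. Then, in distribution and with all moments,
\begin{equation}\label{chi}
\cW/N\to\tfrac12\Gamma(a+1)\,(q\zeta_1^2+q^{-1}\zeta_2^2),
\end{equation}
where $\zeta$ is a centered Gaussian vector with the covariance $S$ of Eq.~\eqref{S}. In particular $\Wi\sim4\ln(1/g)$ for $a=1$, and $\Wi\sim A_ag^{1-a}$ for $a>1$, where
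\begin{equation}\label{Aa}
A_a=8\,\Gamma(a+1)\,\nu^{2-4\nu}\,\frac{\cos^2\pi\nu}{\sin\pi\nu}\,\frac{\Gamma(\nu)\Gamma(3\nu)\Gamma(1-4\nu)}{\Gamma(1-2\nu)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Use Eq.~\eqref{in}, where $k=|t|^{2a}$, $gL\to\infty$ and $\Delta F=0$. Put $N=1$ when $a<1$.

\emph{Frictionless solutions.} The equation $\ddot\psi+|t|^{2a}\psi=0$ has the even and odd solutions
\[
\psi_e=\sqrt{\pi\nu|t|}\,J_{-\nu}(2\nu|t|^{a+1}),\qquad \psi_o=\sgn(t)\sqrt{\pi\nu|t|}\,J_{\nu}(2\nu|t|^{a+1}).
\]
Define the column vectors $\psi=(\psi_o+\psi_e,\ \psi_o-\psi_e)^T/\sqrt{2\sin\pi\nu}$ and $\psi^\perp=(-\psi_2,\psi_1)^T$. With $\varphi=2\nu|t|^{a+1}-\pi/4$, the asymptotics of the Bessel functions give
\begin{equation}\label{asym}
|t|^{a/2}\psi=o(1)+
\begin{cases}
(q^{1/2}\cos\varphi,\ q^{-1/2}\sin\varphi)^T,&t\to+\infty,\\
-(q^{-1/2}\sin\varphi,\ q^{1/2}\cos\varphi)^T,&t\to-\infty .
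\end{cases}
\end{equation}
They also give $\psi_1\dot\psi_2-\psi_2\dot\psi_1=1$, $|\psi|\le C[t]^{-a/2}$ and $|\dot\psi|\le C[t]^{a/2}$.

\emph{Slow amplitudes.} Put $u=gt$ and
\begin{equation}\label{Y}
Y=g^{-a/2}\big((\dot x+gx/2)\psi^\perp-x\dot\psi^\perp\big),\qquad\text{so that}\qquad x=g^{a/2}\psi^TY .
\end{equation}
Differentiating gives, exactly,
\[
dY=\big(-\tfrac12+\tfrac g4\psi^\perp\psi^T\big)Y\,du+\sqrt2\,g^{-a/2}\psi^\perp\,d\mathcal B(u),\qquad \cW=\frac12\int_{-gL}^{gL}Y^TMY\,du,
\]
where $\mathcal B$ is a Wiener process. The matrix $M$ and the covariance rate $Q$ of the noise are
\[
M=2a\sgn(u)|u|^{2a-1}g^{-a}\psi\psi^T,\qquad Q=2g^{-a}\psi^\perp\psi^{\perp T}.
\]
They satisfy $|M|\le C|u|^{a-1}$ and $|Q|\le C(g+|u|)^{-a}$. By \eqref{asym} and the Riemann-Lebesgue lemma, they converge weakly on compact sets away from $u=0$:
\begin{equation}\label{wk}
M\rightharpoonup\diag(h_1',h_2'),\qquad Q\rightharpoonup\diag(1/h_1,1/h_2),\qquad h_1=q^{\sgn u}|u|^a,\quad h_2=q^{-\sgn u}|u|^a .
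\end{equation}

Since $\psi$ is bounded, the propagator $E$ of $Y$ obeys $|e^{(u-v)/2}E(u,v)-I|\le e^{Cg(u-v)}-1$. By \eqref{Y}, the equilibrium state at a time $|u|\ge1$ gives $Y$ a covariance $O(|u|^{-a})$. Hence the covariance $R(u,v)=\langle Y(u)Y(v)^T\rangle$ is
\[
R(u,v)=\int_{-gL}^{\min(u,v)}E(u,v')Q(v')E(v,v')^Tdv'+O\big((gL)^{-a}e^{-c(u+v+2gL)}\big).
\]
As $\int_{-1}^1(g+|u|)^{-a}du=O(N)$, this implies
\begin{equation}\label{Rb}
|R(u,v)|\le CN[u]^{-a/2}[v]^{-a/2}e^{-c|u-v|}.
\end{equation}

If $a<1$, the bound $C|u|^{-a}$ on $Q$ is integrable at $0$, and \eqref{wk} gives $R\to\diag(R_{h_1},R_{h_2})$ pointwise. If $a\ge1$, the positive matrix $Q/N$ concentrates at $u=0$. Its limiting mass is
\begin{equation}\label{S}
S=(q+q^{-1})I=2\sqrt2\,I\quad(a=1),\qquad S=2\int_{\mathbb R}\psi^\perp\psi^{\perp T}dt\quad(a>1),
\end{equation}
where the first value follows from \eqref{asym}. Then $R/N\to e^{-(u+v)/2}S$ for $u,v>0$, and $R/N\to0$ if $u<0$ or $v<0$.

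\emph{Cyclic integrals.} In these variables,
\[
T_n=\int\tr\big(M(u_1)R(u_1,u_2)\cdots M(u_n)R(u_n,u_1)\big)\,d^nu .
\]
The matrices $|u|^{1-a}M$ are uniformly bounded and converge weak-$*$ in $L^\infty(\mathbb R)$. So do their tensor products in $L^\infty(\mathbb R^n)$. For $n\ge2$ the remaining factor, divided by $N^n$, converges in $L^1(\mathbb R^n)$, by \eqref{Rb} and \eqref{dom} with $r=a$. One may therefore replace $M$ and $R/N$ by their limits.

For $a<1$ the result is the sum of the cyclic integrals of $h_1$ and $h_2$, which have $\lambda=q^2$ and $\lambda=q^{-2}$. Lemmas~\ref{jar} and \ref{det} then prove (i), the mean following from $q^2+q^{-2}=2+4\cot^2\pi\nu$. For $a\ge1$ the result is
\begin{equation}\label{Tlim}
T_n/N^n\to\Gamma(a+1)^n\tr\big(\diag(q,q^{-1})S\big)^n,\qquad n\ge2 .
\end{equation}

\emph{The mean for $a\ge1$.} It remains to prove \eqref{Tlim} for $n=1$. The argument just given applies to the part $|u|\le u_0$ of $T_1$. By symmetry the rest equals $2a\int_{u_0<|u|<gL}(k\langle x^2\rangle-1)\,du/u$. This is $O(N/u_0)$, as required, provided that
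\begin{equation}\label{tail}
|k\langle x^2\rangle-1|\le CN/|u|,\qquad|u|\ge1 .
\end{equation}

To prove \eqref{tail}, subtract $\diag(1/k,1)$ from the covariance matrix of $(x,\dot x)$. On each of the intervals $-gL\le u\le-1$ and $1\le u\le gL$, the difference obeys the noiseless covariance equation with source $\diag(\dot k/k^2,0)$. By \eqref{Y}, the position-to-position propagator from $v$ to $u$ is $O(|v/u|^{a/2}e^{-c(u-v)})$. The source thus contributes to $k\langle x^2\rangle-1$ at most
\[
C\int|u/v|^ae^{-c(u-v)}\frac{dv}{|v|}\le\frac C{|u|},
\]
where the integral runs from the left end of the interval to $u$. The initial difference vanishes on the first interval. On the second it corresponds to a matrix $O(N)$ in the variables $Y$, by \eqref{Rb}, and contributes $O(Nu^ae^{-cu})$. This proves \eqref{tail}.

The $n$th cumulant of $\cW$ is $(n-1)!\,T_n/2$. So all cumulants of $\cW/N$ converge to those of the right side of \eqref{chi}, whose law is determined by its moments. For $a=1$ the limiting mean is $(q+q^{-1})^2/2=4$. For $a>1$, use $q+q^{-1}=2/\sin\pi\nu$ and $\psi_2(t)=-\psi_1(-t)$ to write it as
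\[
\frac{2\Gamma(a+1)}{\sin^2\pi\nu}\int_0^\infty(\psi_e^2+\psi_o^2)\,dt .
\]
The Weber-Schafheitlin integral gives
\[
\int_0^\infty(\psi_e^2+\psi_o^2)\,dt=\pi\nu^{2-4\nu}\frac{\Gamma(1-4\nu)}{\Gamma(1-2\nu)^2}\left(\frac{\Gamma(\nu)}{\Gamma(1-3\nu)}+\frac{\Gamma(3\nu)}{\Gamma(1-\nu)}\right).
\]
The reflection formula and $\sin\pi\nu+\sin3\pi\nu=4\sin\pi\nu\cos^2\pi\nu$ now yield \eqref{Aa}.
\end{proof}

Since $g\propto\tau^{a/(a+1)}$, protocols with $a>1$ show in this range the exponent
\begin{equation}
\eta_{\rm KZ}=-\frac{a(a-1)}{a+1},
\end{equation}
for instance $-2/3$ for $a=2$. For $a<1$ there are two plateaus instead. A stiffness proportional to $|t|$ dissipates $5\pi/6$ when $g\ll1$ and $\pi/4$ when $g\gg1$.

The frictionless solutions are those of the isolated oscillator, and $\cot^2\pi\nu$ is the excitation number that Defenu found for it~\cite{defenu}. That number is smooth in $a$. The change of behavior at $a=1$ comes from the bath, which feeds action into the oscillator at a rate proportional to $1/\omega(t)\propto|t|^{-a}$. This rate is integrable only for $a<1$.

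\subsection{Kibble-Zurek scaling: linear driving}

For $a=1$ the crossover between the two regimes can be solved. The driving may also miss the critical point or overshoot it. Let
\begin{equation}\label{gap}
k(t)=k_{\min}+\omega_0^2t^2/\tau^2,\qquad g=\gamma\sqrt{\tau/\omega_0},\qquad \epsilon=k_{\min}\tau/\omega_0 .
\end{equation}
For $k_{\min}<0$ the trap is inverted during part of the process.

\begin{theorem}\label{linear}
In any slow limit in which the two parameters in \eqref{gap} tend to $g\in(0,\infty)$ and $\epsilon\in\mathbb R$, $\Wi$ tends to
\begin{equation}\label{Phi}
\Phi(g,\epsilon)=\pi\,\frac{\operatorname{Im}\Lambda}{\operatorname{Re}\Lambda},\qquad
\Lambda=1+2\alpha\,\frac{U(\alpha+1,2,-ig^2/2)}{U(\alpha,1,-ig^2/2)},\qquad
\alpha=\frac12+\frac i8(g^2-4\epsilon),
\end{equation}
where $U$ takes its principal value.
\end{theorem}

\begin{proof}
In units of $t_{\rm in}$ one has $k=t^2+\epsilon$ and $L\to\infty$. These units differ from those of \eqref{od} by bounded factors, so Lemma~\ref{relax} applies. By the decay of the propagator established there, $\langle x^2(t)\rangle$ converges to the variance $X(t)>0$ of the process started at $-\infty$. By \eqref{lag}, both equal $t^{-2}+O(|t|^{-3})$, uniformly. Subtracting an odd function from the integrand of $\Wi=\int_{-L}^Lt\langle x^2\rangle dt$, dominated convergence gives
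\begin{equation}\label{PV}
\Wi\to\Phi:=\int_{\mathbb R}\Big(tX-\frac t{1+t^2}\Big)dt .
\end{equation}

Let $X_1=\langle x\dot x\rangle$ and $X_2=\langle\dot x^2\rangle$. The moment equations are
\[
\dot X=2X_1,\qquad \dot X_1=X_2-kX-gX_1,\qquad \dot X_2=-2kX_1-2gX_2+2g .
\]
Eliminating $X_1$ and $X_2$, and writing $\mathcal D=\partial_t+g$,
\[
\mathcal D(\mathcal D^2-g^2+4\epsilon)X+4t\,\mathcal D(tX)=4g .
\]
Take the Fourier transform in the sense of tempered distributions. As $X$ is integrable, $\hat X(\Omega)=\int e^{-i\Omega t}X\,dt$ is bounded and continuous. The transform of the right side is supported at $\Omega=0$. For $\Omega>0$, in the variable $w=g+i\Omega$,
\begin{equation}\label{radial}
\hat X_{ww}+\frac1w\hat X_w+\Big(\frac{w^2-g^2}4+\epsilon\Big)\hat X=0 .
\end{equation}
With $z=-iw^2/2$, the function $e^{z/2}\hat X$ satisfies Kummer's equation with parameters $(\alpha,1)$. Two independent solutions of \eqref{radial} are therefore
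\[
f(w)=e^{-z/2}U(\alpha,1,z)\qquad\text{and}\qquad e^{z/2}U(1-\alpha,1,e^{-i\pi}z).
\]
Here $\operatorname{Re}z=g\Omega$ and $\arg z\to\pi/2$ as $\Omega\to\infty$. The first solution decays and the second grows exponentially. So $\hat X$ is a multiple of $f$, and $f(g)\neq0$ because $\hat X(0)>0$. From $\partial_zU(\alpha,1,z)=-\alpha U(\alpha+1,2,z)$ one finds $f'(g)/f(g)=ig\Lambda/2$.

The transform of $tX$ is $-\hat X_w$, and that of $t/(1+t^2)$ is $-i\pi\sgn(\Omega)e^{-|\Omega|}$. Their difference is continuous and equals $\Phi$ at $\Omega=0$, by \eqref{PV}. Letting $\Omega\downarrow0$,
\[
\Phi-i\pi=-\tfrac i2\,g\hat X(0)\Lambda .
\]
Thus $\Lambda$ is a positive multiple of $\pi+i\Phi$, which is \eqref{Phi}.
\end{proof}

A similar Fourier reduction has been used for the master equation of the two-level Landau-Zener problem~\cite{benza}.

For small $g$, insert $\Gamma(\alpha)U(\alpha,1,z)=-\ln z-\Gamma'(\alpha)/\Gamma(\alpha)-2\gamma_E+O(z\ln z)$ and its derivative into \eqref{Phi}, where $\gamma_E$ is Euler's constant. Since $\operatorname{Im}(\Gamma'/\Gamma)(\frac12+iy)=\frac\pi2\tanh\pi y$,
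\begin{equation}\label{small}
\Phi(g,\epsilon)=(1+e^{-\pi\epsilon})\left(\ln\frac2{g^2}-\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac{1+i\epsilon}2\Big)-2\gamma_E\right)+o(1).
\end{equation}
At $\epsilon=0$ the single function $\Phi(g,0)$ describes all slow processes, whatever the ratio $\gamma/\omega_0$.

\begin{corollary}
Let $k=\omega_0^2t^2/\tau^2$. Then $|\Wi-\Phi(g,0)|/(1+\Phi(g,0))\to0$ as $\tau/\tau_R(\omega_0)\to\infty$, uniformly in $\gamma$ and $\omega_0$. Moreover,
\begin{equation}\label{ends}
\Phi(g,0)=4\ln\frac1g+6\ln2-2\gamma_E+o(1)\quad(g\to0),\qquad \Phi(g,0)\to\frac\pi{\sqrt3}\quad(g\to\infty).
\end{equation}
\end{corollary}

\begin{proof}
The first limit in \eqref{ends} is \eqref{small} at $\epsilon=0$. For the second, take any $g_n\to\infty$. By Theorem~\ref{linear} one can choose $L_n$ so large that $\tau/\tau_R>n$ and $|\Wi-\Phi(g_n,0)|<1/n$. Theorem~\ref{strong} then gives $\Phi(g_n,0)\to\pi/\sqrt3$.

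The function $\Phi$ is continuous, and it is nonnegative by the second law. Every slow limit has a subsequence along which $g$ tends to $\infty$, to $0$, or to a positive number. The claimed convergence holds along it by Theorem~\ref{strong}, \ref{weak} or \ref{linear}, respectively, together with \eqref{ends}.
\end{proof}

Two checks are available, and no proof above relies on them. First, the expressions for $\Wi$ in parts (i) and (ii) of Theorem~\ref{weak} have opposite poles at $a=1$. With $a=1+\delta$, Eq.~\eqref{weakplateau} continues to $-4/\delta-4-\pi+O(\delta)$, while $A_a=4/\delta+4+\pi+6\ln2-2\gamma_E+O(\delta)$. The sum of the two expressions tends to the first formula in \eqref{ends}, constant included, although that formula was derived by a different method.

Second, for large $\epsilon$ the leading WKB solution of \eqref{radial} has $f'(g)/f(g)\approx i\sqrt\epsilon-1/(2g)-g/(8\epsilon)$. In the original units this gives
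\begin{equation}
\Phi\approx\frac{\pi\omega_0}{2\gamma\tau\sqrt{k_{\min}}}\Big(1+\frac{\gamma^2}{4k_{\min}}\Big)=\int_{\mathbb R}\tau_R(\sqrt k)\,\frac{\dot k^2}{2k^2}\,dt ,
\end{equation}
which is the slow-driving formula of linear response~\cite{sivak}. The exponent $-1$ of Refs.~\cite{naze24,naze26} thus appears as the tail of $\Phi$ far from the critical point.

\subsection{Choice of protocol: cost of pausing}

The plateau \eqref{plateau} increases with $a$, so among slow critical protocols a sharper passage is cheaper. A real-analytic stiffness that is positive except at one interior zero has integer $a$. It therefore dissipates at least $\pi k_BT/\sqrt3$ as $\tau\to\infty$.

For weak driving with $\tau\ll\tau_R$, the optimal protocol pauses halfway, and Ref.~\cite{naze24} argues that any agreement between that pause and the critical point is accidental. For slow driving, a pause at the critical point always increases the dissipation.

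\begin{corollary}
In the setting of Theorem~\ref{strong}, hold $k=0$ for an additional time $\theta\,t_{\rm od}$, with $\theta\ge0$ fixed. Then
\begin{equation}
\Wi\to\frac{\pi b}2\tan\frac{\pi b}2+\theta\,(a+\tfrac12)^b\,\Gamma(1+b).
\end{equation}
\end{corollary}

\begin{proof}
Use the units of \eqref{od}. The work before the pause is unchanged, and none is done during it. Lemma~\ref{relax} and the limit of the propagator in the proof of Theorem~\ref{strong} also apply to the paused protocol. In the limit, the pause adds $2\theta$ to $\langle x^2\rangle$. The excess then decays as $2\theta e^{-u}$, with time counted from the end of the pause.

By \eqref{cov} and \eqref{lag}, the variances with and without the pause differ by $O([t]^{-2a-1})$, uniformly. Dominated convergence shows that the additional work tends to $\theta\int_0^\infty e^{-u}h'(u)\,du$, with $h$ given by \eqref{hb}.
\end{proof}

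\section{Final remarks}

I have followed the underdamped Brownian particle through the point where its relaxation time diverges, which linear response cannot reach. The $\tau^{-1}$ law is replaced there by the regimes of Eq.~\eqref{summary}, selected by the order $a$ of the zero and by the single parameter $g$. The slowest processes have a universal Meixner distribution of work. Weak friction gives a second universal law, a logarithm or a new exponent. For linear driving, one confluent hypergeometric expression connects these regimes.

Some questions remain open. I have no closed form at finite $g$ for $a\ne1$, or for the full distribution at $a=1$. The theorems give limits without rates of convergence, and they do not determine the optimal protocol at finite $\tau$. They also assume that the trap stays harmonic over the distance explored during freeze-out, which grows with $\tau$. Within that restriction, the predicted plateaus are of order $k_BT$ and contain no adjustable parameter. They could be tested with a levitated particle, where the gas pressure controls $g$.

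\end{document}
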